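\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\bin}{bin}
\newcommand{\ary}{\text{-ary}}
\newcommand{\lf}{\mathsf{L}}
\newcommand{\rt}{\mathsf{R}}

\begin{document}

\title{Supertrees and Farey Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-supertree is a rooted plane tree that contains every $k$-vertex tree of a given type. Defant, Kravitz, and Sah posed four versions of the problem of minimizing its size and solved one of them. We improve the known estimates in the other three. For noncontiguous containment, we prove that $k^{2+\varepsilon}$ vertices are necessary for some absolute constant $\varepsilon>0$; the best previous exponent was $1.728$. The proof starts from an exact identity: each rational number in $(0,1)$ determines a full binary tree, and every full binary tree with $n$ leaves contains exactly $n-1$ of these trees. For contiguous containment of $[d]$-trees, we determine the minimum size up to a factor of $O(\log k)$, and up to a constant factor when $d=2$. In particular, its exponential growth rate is $d^{1/d}$, which answers a question of Defant, Kravitz, and Sah.
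\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

How small can an object be if it contains every object of size $k$? This question has a long history for graphs and permutations. Defant, Kravitz, and Sah \cite{DKS} asked it for two families of rooted plane trees, each with a contiguous and a noncontiguous notion of containment. They found the exact answer for contiguous containment of $d$-ary plane trees. In the other contiguous problem, their bounds are exponentials with different bases. In the two noncontiguous problems, their lower bounds have order $k\log k$ and their upper bounds are quasipolynomial.

Work on topological minors gives better information about the noncontiguous problems. Gawrychowski and \L opusza\'nski \cite{GL} (see also \cite{GKLPS}) showed that the smallest tree containing every \emph{unordered} binary tree of size $n$ as a topological minor has size $\Omega(n^{1.728})$ and $O(n^{1.894})$. The lower bound applies to plane trees as well, and it is the strongest one that we know of. For ordered binary trees, Hrube\v s, Wigderson, and Yehudayoff \cite{HWY} gave a construction of size $n^4$, and the appendix of \cite{GL} lowers this to $O(n^{2.331})$. We will see that the left-to-right order really does change the exponent: it pushes it above $2$.

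\subsection{Main Definitions and Terminology}

We use the terminology of \cite{DKS}. Fix $d\geq2$, and write $[d]=\{1,\ldots,d\}$. A \emph{$[d]$-tree} is a rooted tree in which each vertex has at most $d$ children, ordered from left to right. In a \emph{$d$-ary plane tree}, each edge also has a \emph{type} in $[d]$, and the types of the edges below any one vertex increase strictly from left to right. We write $|T|$ for the number of vertices of $T$.

A tree \emph{contiguously contains} $T$ if one of its connected subgraphs is a copy of $T$. To \emph{contract} the edge from a vertex to its child $v$, we delete $v$ and put its children, in order, in its place. In a $d$-ary plane tree, the remaining edges keep their types. The contraction is \emph{legal} if the result is a tree of the same family.\footnote{For $d$-ary plane trees, this is the requirement in \cite{DKS} that edges neither overlap nor cross. We always take this to mean that contraction preserves the left-to-right order.} A tree \emph{noncontiguously contains} $T$ if some sequence of legal contractions turns it into $T$. The numbers
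\[N_{d\ary}^{\con}(k),\qquad N_{d\ary}^{\non}(k),\qquad N_{[d]}^{\con}(k),\qquad N_{[d]}^{\non}(k)\]
are the minimum numbers of vertices in a tree of the indicated family that contains, in the indicated sense, all $k$-vertex trees of that family.

A \emph{full binary tree} is either a single vertex $\bullet$ or an ordered pair $(A,B)$ of full binary trees joined at a new root. Let $\|T\|$ be the number of leaves of $T$. A nonempty set of leaves of a full binary tree $H$ \emph{induces} a full binary tree: keep these leaves and their ancestors, and suppress the vertices with one child. An \emph{embedding} of $T$ in $H$ is an order-preserving injection from the leaves of $T$ to the leaves of $H$ whose image induces $T$. We write $T\preceq H$ if an embedding exists; this relation is transitive. An embedding of $(A,B)$ in $(H_1,H_2)$ either lies in $H_1$, lies in $H_2$, or consists of an embedding of $A$ in $H_1$ and an embedding of $B$ in $H_2$. Let $u(n)$ be the minimum of $\|H\|$ over all $H$ in which every full binary tree with $n$ leaves (and hence every smaller one) embeds.

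Logarithms are natural unless a base is shown.

\subsection{Main Results}

The main results of \cite{DKS} are four estimates labeled (I)--(IV), the first of which is the formula $N_{d\ary}^{\con}(k)=d^{k-1}+k-1$. We strengthen the others as follows. There is an absolute constant $\varepsilon>0$ such that for each $d\geq2$ and all sufficiently large $k$:
\begin{enumerate}
\setlength{\itemsep}{8pt}
\item[(II)] $N_{d\ary}^{\non}(k)\geq k^{2+\varepsilon}$;
\item[(III)] $d^{\frac{k-2}{d}}\leq N_{[d]}^{\con}(k)\leq C_d\,d^{\frac kd}\log k$ for a constant $C_d$, and $N_{[2]}^{\con}(k)=\Theta(2^{k/2})$;
\item[(IV)] $N_{[d]}^{\non}(k)\geq k^{2+\varepsilon}$.
\end{enumerate}

Let us put these estimates in context. Our $\varepsilon$ is very small, and we do not compute it. On the way to (II), however, we prove the explicit bound
\[N_{2\ary}^{\non}(k)\geq\sum_{j=2}^{k+1}\varphi(j)=\left(\frac{3}{\pi^2}+o(1)\right)k^2,\]
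where $\varphi$ is Euler's totient function. For $k=1,2,3,4$, the sum equals $1,3,5,9$ and matches the construction in \cite{DKS}. We do not improve the known upper bounds in the noncontiguous problems.

The lower bound in (III) is \cite[Theorem 3.1]{DKS}; our contribution is the upper bound. The previous upper bound was $(\rho_d+o(1))^k$, where $\rho_2$ is the golden ratio and $\rho_d=1+(4+o(1))\frac{\log d}{d}$ as $d\to\infty$. It follows from (III) that $N_{[d]}^{\con}(k)^{1/k}\to d^{1/d}$, which answers \cite[Question 4.2]{DKS}.

Finally, the proof of (IV) shows that a $231$-avoiding permutation that contains all $231$-avoiding permutations of length $k$ has length at least $k^{2+\varepsilon}$ (Corollary~\ref{cor:perm}).

\section{$d$-ary plane trees}

Since the contiguous problem is solved in \cite{DKS}, this section concerns only noncontiguous containment. Our goal is the following theorem.

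\begin{theorem}\label{thm:main}
There is an absolute constant $\varepsilon>0$ such that $u(k)\geq k^{2+2\varepsilon}$ and $N_{d\ary}^{\non}(k)\geq k^{2+\varepsilon}$ for all $d\geq2$ and all sufficiently large $k$.
\end{theorem}

\subsection{Reduction to full binary trees}

We begin by explaining why it is enough to bound $u$.

\begin{proposition}\label{prop:reduction}
If a rooted plane tree can be turned into each full binary tree with $n$ leaves by contractions, legal or not, then it has at least $u(n)$ leaves. Consequently,
\[N_{d\ary}^{\non}(k)\geq u(\lceil k/2\rceil)\quad\text{and}\quad N_{[d]}^{\non}(k)\geq u(\lceil k/2\rceil).\]
Moreover, $N_{2\ary}^{\non}(k)\geq u(k+1)-1$.
\end{proposition}

\begin{proof}
Suppose the root of a plane tree $\mathcal T$ has subtrees $\mathcal T_1,\ldots,\mathcal T_m$. Define $\bin\mathcal T$ to be $\bullet$ if $m=0$, to be $\bin\mathcal T_1$ if $m=1$, and to be $(\bin\mathcal T_1,(\bin\mathcal T_2,(\ldots,\bin\mathcal T_m)))$ otherwise. This full binary tree has the same leaves as $\mathcal T$.

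We claim that if $\mathcal T$ contracts to a full binary tree $T$, then $T\preceq\bin\mathcal T$. This is clear if $T=\bullet$. If $T=(A,B)$, consider the two edges of $\mathcal T$ that become the top edges of $T$. The subtrees $\mathcal A$ and $\mathcal B$ below these edges are disjoint, $\mathcal A$ lies to the left of $\mathcal B$, and they contract to $A$ and $B$. Hence $\bin\mathcal A$ and $\bin\mathcal B$ sit below two incomparable vertices of $\bin\mathcal T$, in this order. By induction, $A\preceq\bin\mathcal A$ and $B\preceq\bin\mathcal B$, which proves the claim and the first statement.

A full binary tree with $\lceil k/2\rceil$ leaves has $k$ or $k-1$ vertices, so it is a contraction of a $[2]$-tree with $k$ vertices. Ignoring edge types, we obtain the two displayed inequalities.

For the last statement, fill every unused child position of a $2$-ary plane tree with a new leaf. This is a bijection from $2$-ary plane trees with $m$ vertices to full binary trees with $m+1$ leaves. If an edge of type $i$ can be legally contracted, then one of its endpoints has no edge of type $3-i$ below it. Under the bijection, the contraction deletes the corresponding leaf and suppresses its parent. Thus noncontiguous containment implies $\preceq$.
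\end{proof}

\subsection{A quadratic lower bound}

We recall the Stern--Brocot construction \cite[Section 4.5]{GKP}. To each word $w$ in the letters $\lf,\rt$ we attach an interval $I_w=[w^-,w^+]$, starting from $I_\emptyset=[\frac01,\frac11]$. If $I_w=[\frac ab,\frac{a'}{b'}]$, then its \emph{mediant} is $x_w=\frac{a+a'}{b+b'}$, and we set
\[I_{w\lf}=[w^-,x_w],\qquad I_{w\rt}=[x_w,w^+].\]
These fractions are all in lowest terms, and each rational number in $(0,1)$ equals $x_w$ for exactly one $w$. Let $D(x)$ denote the denominator of $x$. Define full binary trees $F_x$ by
\[F_0=F_1=\bullet,\qquad F_{x_w}=(F_{w^-},F_{w^+}).\]
Then $\|F_x\|=D(x)$. These trees record the iterated standard factorizations of Christoffel words \cite{BLRS}.

\begin{theorem}\label{thm:identity}
For every full binary tree $H$, there are exactly $\|H\|-1$ rational numbers $x\in(0,1)$ such that $F_x\preceq H$.
\end{theorem}

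\begin{proof}
Call a finite set $C\subseteq\mathbb Q\cap[0,1]$ \emph{closed} if it contains $0$ and $1$ and contains $w^-$ and $w^+$ whenever it contains $x_w$. A \emph{gap} of $C$ is an interval between consecutive elements. If $C$ is closed, then the set of words $w$ with $x_w\in C$ is closed under taking prefixes. Hence every gap of $C$ is some $I_w$, and $C$ meets the interior of $I_w$ if and only if $x_w\in C$. Unions and intersections of two closed sets are closed.

The set $C(H)=\{x\in\mathbb Q\cap[0,1]:F_x\preceq H\}$ is closed. We prove by induction that $|C(H)|=\|H\|+1$. This holds for $H=\bullet$, so let $H=(H_1,H_2)$ and $C_i=C(H_i)$. The set $C(H)$ consists of $C_1\cup C_2$ together with all $x_w$ such that $w^-\in C_1$ and $w^+\in C_2$. Thus its elements outside $C_1\cup C_2$ correspond to the gaps of $C_1\cup C_2$ whose left endpoint is in $C_1$ and whose right endpoint is in $C_2$. Call these gaps \emph{good}.

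Each gap $I_w$ of $C_1\cap C_2$ contains exactly one good gap. Indeed, $x_w\notin C_1\cap C_2$, so one of $C_1,C_2$ misses the interior of $I_w$. If $C_2$ does, then the last gap of $C_1\cup C_2$ in $I_w$ is the only good one. If $C_1$ does, then the first is the only good one. Therefore,
\[|C(H)|=|C_1\cup C_2|+|C_1\cap C_2|-1=|C_1|+|C_2|-1=\|H\|+1.\qedhere\]
\end{proof}

For example, the tree $((\bullet,\bullet),(\bullet,\bullet))$ contains $F_x$ for $x=\frac13,\frac12,\frac23$, while $(\bullet,(\bullet,(\bullet,\bullet)))$ contains $F_x$ for $x=\frac14,\frac13,\frac12$. Counting fractions by their denominators and using Proposition~\ref{prop:reduction}, we obtain the following.

\begin{corollary}
For all $n,k\geq1$, we have $u(n)\geq\sum_{j=1}^n\varphi(j)$ and $N_{2\ary}^{\non}(k)\geq\sum_{j=2}^{k+1}\varphi(j)$.
\end{corollary}

\subsection{A superquadratic lower bound}

To go further, we use the fact that a supertree contains each smaller pattern robustly. We then prove a weighted version of Theorem~\ref{thm:identity}, which limits the number of trees $F_x$ that can be contained robustly.

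Let $Z$ be a set of pairs $(a,b)$, where $a$ is a leaf of $T$ and $b$ is a leaf of $H$. We say that $Z$ \emph{blocks} $T$ in $H$ if every embedding $f$ of $T$ in $H$ has $(a,f(a))\in Z$ for some $a$. Let $\kappa(T,H)$ be the minimum size of such a set. Note that $\kappa(\bullet,H)=\|H\|$ and that $\kappa(T,H)=0$ if $T\not\preceq H$.

\begin{lemma}\label{lem:kappa}
Let $T=(A,B)$.
\begin{enumerate}[(a)]
\item We have $\kappa(T,H)\leq\min\{\kappa(A,H),\kappa(B,H)\}$.
\item If $H=(H_1,H_2)$, then $\kappa(T,H)\leq\min\{\kappa(A,H_1)+\kappa(T,H_2),\ \kappa(T,H_1)+\kappa(B,H_2)\}$.
\item If every full binary tree with $n$ leaves embeds in $H$, then $\kappa(T,H)>n-\|T\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
An embedding of $T$ restricts to embeddings of $A$ and $B$, which gives (a). An embedding of $T$ in $(H_1,H_2)$ sends $A$ into $H_1$ or sends all of $T$ into $H_2$. This observation and its mirror image give (b).

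For (c), suppose $|Z|\leq n-\|T\|$, and let $z_a$ be the number of pairs in $Z$ that begin with $a$. Replace each leaf $a$ of $T$ by a full binary tree with $z_a+1$ leaves. The result has at most $n$ leaves, so it embeds in $H$. In the tree that replaced $a$, choose a leaf whose image $b$ satisfies $(a,b)\notin Z$. These choices form an embedding of $T$ that avoids $Z$.
\end{proof}

The weights depend on three parameters $M\geq1$, $\delta\in(0,\frac18]$, and $\sigma\in(0,\frac14]$. Put
\[\eta=6\sigma^2+\frac{\delta\sigma}{\sqrt M}<\frac12.\]
Write $w'$ for the word $w$ with its last letter removed, and let $w''=(w')'$. A word is a \emph{turn} if it ends in $\lf\rt$ or $\rt\lf$. Let $\tau(w)$ be the number of prefixes of $w$, including $w$ itself, that are turns, and let $W_w=(1-\eta)^{\tau(w)}$.

A word is \emph{special} if it ends in $\lf\lf\rt\lf\rt$. Let $\delta_w=\delta$ if $w$ is special and $\delta_w=0$ otherwise. We define slightly discounted denominators by
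\[\omega(0)=\omega(1)=1,\qquad\omega(x_w)=\frac{\omega(w^-)+\omega(w^+)}{1+\delta_w}.\]

\begin{proposition}\label{prop:potential}
For every $M\geq1$, there is a $\delta\in(0,\frac18]$ such that for all $\sigma\in(0,\frac14]$ and all full binary trees $H$,
\[\Phi(H):=\sum_wW_w\left(\frac{\kappa(F_{x_w},H)}{\omega(x_w)}\right)^{\sigma}\leq4\|H\|.\]
\end{proposition}

The point is that a special prefix increases a term by a relative amount of order $\delta\sigma$, while a turn decreases it only by the relative amount $\eta$. The latter is much smaller when $M$ is large and $\sigma$ is small compared with $\delta$.

\begin{proof}
We will show that if $H=(H_1,H_2)$, then
\begin{equation}\label{eq:goal}
\Phi(H)-\Phi(H_1)-\Phi(H_2)\leq2\sqrt{\min\{\|H_1\|,\|H_2\|\}}.
\end{equation}
Since $\Phi(\bullet)=0$ and $\sqrt a+\sqrt b-\sqrt{a+b}\geq\frac12\sqrt{\min\{a,b\}}$, induction then gives $\Phi(H)\leq4\|H\|-4\sqrt{\|H\|}$.

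\medskip\noindent\emph{Step 1: the contribution of one word.}
Let $\alpha_w=\omega(w^-)/\omega(x_w)$ and $\beta_w=\omega(w^+)/\omega(x_w)$, so that $\alpha_w+\beta_w=1+\delta_w$. Appending $\lf$ or $\rt$ to a nonspecial word changes the ratio $z=\alpha/\beta$ to $z/(1+z)$ or $z+1$, respectively. If $w=y\lf\lf\rt\lf\rt$, then none of $y\lf$, $y\lf\lf$, $w''$, $w'$ is special. Hence the ratios for $w''$, $w'$, and $w$ lie in $(1,2)$, $(\frac12,\frac23)$, and $(\frac32,\frac53)$, respectively. As $\delta\leq\frac18$, it follows that
\begin{equation}\label{eq:balanced}
\alpha_v,\beta_v\leq\tfrac34\quad\text{if $w$ is special and }v\in\{w,w',w''\}.
\end{equation}
In particular, $\alpha_w,\beta_w\leq1$ for all $w$. Writing $\xi(x,G)=\kappa(F_x,G)/\omega(x)$, we deduce from Lemma~\ref{lem:kappa}(a) that
\begin{equation}\label{eq:monotone}
\xi(x_w,G)\leq\min\{\xi(w^-,G),\xi(w^+,G)\}.
\end{equation}

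For each word $w$, define
\[P_w=\xi(w^-,H_1),\quad Q_w=\xi(w^+,H_2),\quad p_w=\xi(x_w,H_1),\quad q_w=\xi(x_w,H_2),\quad r_w=\xi(x_w,H).\]
We omit the subscript $w$ when there is no ambiguity. The left side of \eqref{eq:goal} is $\sum_wW_w\Delta_w$, where $\Delta=r^\sigma-p^\sigma-q^\sigma$. By \eqref{eq:monotone} and Lemma~\ref{lem:kappa}(b),
\[p\leq P,\qquad q\leq Q,\qquad r\leq\min\{\alpha P+q,\ p+\beta Q\}.\]
Appending $\lf$ to $w$ replaces the pair $(P,Q)$ by $(P,q)$, and appending $\rt$ replaces it by $(p,Q)$.

Call $w$ \emph{active} if $PQ>0$. There are finitely many active words, and their prefixes are active. If $w$ is inactive, then $r\leq\max\{p,q\}$, so $\Delta\leq0$. Put $e=PQ/(P+Q)$ for active words and $e=0$ for inactive ones, and let $E=e^\sigma$. Appending a letter never increases $e$.

For an active word, let $s=p/Q$ and $t=q/P$. Then $p=(1+s)e_{w\rt}$, $q=(1+t)e_{w\lf}$, and $r\leq me$, where
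\[m=\min\left\{(\alpha+t)\left(1+\frac PQ\right),\ (\beta+s)\left(1+\frac QP\right)\right\}.\]
Averaging the two entries of this minimum with weights $Q/(P+Q)$ and $P/(P+Q)$ gives
\begin{equation}\label{eq:m}
m\leq1+s+t+\delta_w.
\end{equation}
Set $U=(1+s)^\sigma-1$, $V=(1+t)^\sigma-1$, and $g=(1+U+V-m^\sigma)/\sigma$. Substituting, we find that
\begin{equation}\label{eq:local}
\Delta_w\leq\bigl[E_w-E_{w\lf}-E_{w\rt}\bigr]+\bigl[(E_w-E_{w\rt})U_w+(E_w-E_{w\lf})V_w\bigr]-\sigma g_wE_w.
\end{equation}
We multiply by $W_w$, sum over the active words, and compare each of the three parts with
\[\Sigma=\sum_{w\text{ a turn}}W_{w'}E_w.\]
The first part telescopes:
\begin{equation}\label{eq:first}
\sum_wW_w(E_w-E_{w\lf}-E_{w\rt})=E_\emptyset+\sum_{w\neq\emptyset}(W_w-W_{w'})E_w=E_\emptyset-\eta\Sigma.
\end{equation}

\medskip\noindent\emph{Step 2: the second part.}
Partition the words into rays $y,y\rt,y\rt^2,\ldots$, where $y$ is empty or ends in $\lf$. Fix a ray with $y$ active, and put $e_i=e_{y\rt^i}$. The value of $Q$ is constant on the ray, and $Q>e_0\geq e_1\geq\cdots$. For an active word $y\rt^i$, we have $1+s=(1-e_{i+1}/Q)^{-1}$. Thus $U=h(e_{i+1}/Q)$, where $h(\theta)=(1-\theta)^{-\sigma}-1$. The function $h$ is increasing on $[0,1)$, and convexity in $\sigma$ gives
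\[h(\theta)\leq2\sigma\left((1-\theta)^{-1/2}-1\right)\leq\frac{2\sigma\theta}{\sqrt{1-\theta}}.\]
We claim that
\begin{equation}\label{eq:ray}
\sum_{i\geq0}(e_i^\sigma-e_{i+1}^\sigma)\,h(e_{i+1}/Q)\leq6\sigma^2e_1^\sigma.
\end{equation}
We may assume $e_1>0$, since otherwise every term vanishes. The term with $i=0$ vanishes if $e_1=e_0$. If instead $\theta=e_1/e_0<1$, then this term is at most
\[e_1^\sigma h(1-\theta)h(\theta)\leq4\sigma^2\sqrt{\theta(1-\theta)}\,e_1^\sigma\leq2\sigma^2e_1^\sigma.\]
Because $h$ is increasing and $Q>e_1$, the other terms sum to at most
\[\int_0^{e_1}h(a/e_1)\,\sigma a^{\sigma-1}\,da\leq2\sigma^2e_1^\sigma\int_0^1\frac{d\theta}{\sqrt{1-\theta}}=4\sigma^2e_1^\sigma.\]
This proves \eqref{eq:ray}.

All weights on the ray are at most $W_y$, and $y\rt$ is a turn unless $y$ is empty. The same argument with $\lf$ and $\rt$ exchanged handles the terms involving $V$, using the turns that end in $\rt\lf$. Hence
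\begin{equation}\label{eq:second}
\sum_{w\text{ active}}W_w\bigl[(E_w-E_{w\rt})U_w+(E_w-E_{w\lf})V_w\bigr]\leq6\sigma^2\Sigma+12\sigma^2E_\emptyset.
\end{equation}

\medskip\noindent\emph{Step 3: the third part.}
Let $Y=1+s+t$ and $J(s,t)=\frac12\int_0^s\int_0^t(1+a+b)^{-2}\,db\,da$. We have
\[1+U+V-Y^\sigma=\sigma(1-\sigma)\int_0^s\!\int_0^t(1+a+b)^{\sigma-2}\,db\,da\geq\sigma J(s,t).\]
Concavity gives $Y^\sigma-m^\sigma\geq\sigma Y^{\sigma-1}(Y-m)$, so $g\geq J(s,t)+Y^{\sigma-1}(Y-m)$. By \eqref{eq:m},
\begin{equation}\label{eq:g}
g_w\geq J(s,t)\geq0\ \text{ if $w$ is not special},\qquad g_w\geq-\frac{\delta}{\sqrt Y}\geq-\delta\ \text{ if $w$ is special}.
\end{equation}
We also need the following fact for $K\geq1$ and active words with $\alpha,\beta\leq\frac34$:
\begin{equation}\label{eq:skew}
\text{if $s\leq K$ and $P\geq16KQ$, or if $t\leq K$ and $Q\geq16KP$, then }g\geq\frac1{16K}.
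\end{equation}
Indeed, in the first case $m\leq(\frac34+s)(1+\frac1{16K})\leq s+\frac78$, so $g\geq1-m/Y\geq\frac1{8(1+s)}$. The second case is symmetric.

Now put $K=16M$ and
\[\gamma=\min\left\{\frac1{16K},\ J\left(\frac1{256K^3},\frac1{16K}\right)\right\}>0.\]
We claim that every active special word $w$ satisfies
\begin{equation}\label{eq:alternative}
g_w\geq-\frac\delta{\sqrt M}\qquad\text{or}\qquad g_{w'}+g_{w''}\geq\gamma.
\end{equation}
Suppose both inequalities fail. By \eqref{eq:g}, we have $Y_w<M$, so $s_w,t_w\leq M$. We also have $g_w<0$ and $g_{w'},g_{w''}<\gamma$. By \eqref{eq:balanced}, we may apply \eqref{eq:skew} to each of the three words. Applying it to $w$, with $M$ in place of $K$, gives
\[1/K\leq P_w/Q_w\leq K.\]
Since $w=w'\rt$, we have $P_w=p_{w'}\leq P_{w'}$ and $Q_w=Q_{w'}$. Thus $s_{w'}=P_w/Q_w\leq K$, and \eqref{eq:skew} for $w'$ gives
\[1/K\leq P_{w'}/Q_{w'}\leq16K.\]
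Since $w'=w''\lf$, we have $P_{w'}=P_{w''}$ and $Q_{w'}=q_{w''}$. Thus $\frac1{16K}\leq t_{w''}\leq K$, and \eqref{eq:skew} for $w''$ gives
\[Q_{w''}\leq16KP_{w'}\leq256K^2Q_w\leq256K^3P_w.\]
Finally, $x_{w''}$ is an endpoint of $I_{w'}$, so \eqref{eq:monotone} shows that $p_{w''}\geq p_{w'}=P_w$. Therefore $s_{w''}\geq\frac1{256K^3}$, and $g_{w''}\geq J(s_{w''},t_{w''})\geq\gamma$. This contradiction proves \eqref{eq:alternative}.

The number $\gamma$ depends only on $M$ and is less than $\frac18$, so we may choose $\delta=\gamma$. The triples $\{w,w',w''\}$ belonging to distinct special words are disjoint, because their members end in $\rt\lf\rt$, $\lf$, and $\lf\lf\rt$, respectively. The product $WE$ does not increase when a letter is appended. Hence, if the second inequality in \eqref{eq:alternative} holds, then the sum of $WgE$ over the triple is nonnegative. If the first holds, then this sum is at least $-\delta W_{w'}E_w/\sqrt M$. Special words are turns, and all other active words have $g\geq0$, so
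\begin{equation}\label{eq:third}
-\sigma\sum_{w\text{ active}}W_wg_wE_w\leq\frac{\delta\sigma}{\sqrt M}\,\Sigma.
\end{equation}

When we add \eqref{eq:first}, \eqref{eq:second}, and \eqref{eq:third}, the multiples of $\Sigma$ cancel by the definition of $\eta$. By \eqref{eq:local}, the left side of \eqref{eq:goal} is at most $(1+12\sigma^2)E_\emptyset\leq2E_\emptyset$. Since $P_\emptyset=\|H_1\|$ and $Q_\emptyset=\|H_2\|$, we have $E_\emptyset\leq\min\{\|H_1\|,\|H_2\|\}^{1/2}$, which proves \eqref{eq:goal}.
\end{proof}

It remains to check that many fractions receive a substantial discount.

\begin{lemma}\label{lem:typical}
There is an absolute constant $c>0$ such that for each $\delta\in(0,\frac18]$, as $n\to\infty$, at least $n^{2-o(1)}$ words $w$ satisfy
\[D(x_w)\leq n,\qquad\tau(w)\leq\log n,\qquad\omega(x_w)\leq n^{1-c\delta}.\]
\end{lemma}

\begin{proof}
Let $\rho(x)=\omega(x)/D(x)$ and $\mu_w=\max\{\rho(w^-),\rho(w^+)\}$. The number $(1+\delta_w)\rho(x_w)$ is the average of $\rho(w^-)$ and $\rho(w^+)$, weighted by the denominators. Thus $\rho(x_w)\leq\mu_w$, and appending a letter never increases $\mu$. If $w$ is special, then $\rho(x_w)\leq\mu_w/(1+\delta)$. As $D(x_w)\geq D(w^-)$, we then also have $\rho(x_{w\lf})\leq\frac12(1+\frac1{1+\delta})\mu_w$. These two fractions are the endpoints of $I_{w\lf\rt}$, so $\mu_{w\lf\rt}\leq\exp(-\delta/3)\mu_w$. Consequently, if a word $w$ contains $j$ disjoint copies of the block $\lf\lf\rt\lf\rt\lf\rt$, then
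\begin{equation}\label{eq:discount}
\omega(x_w)\leq\exp(-j\delta/3)D(x_w).
\end{equation}

Let $\theta=[0;a_1,a_2,\ldots]$ be irrational, and let $D_m$ be the denominator of its $m$th convergent. Let $w_m(\theta)$ be the product of the first $m$ powers in $\lf^{a_1-1}\rt^{a_2}\lf^{a_3}\rt^{a_4}\cdots$. The interval of this word contains $\theta$, and its endpoints are the convergents of orders $m-1$ and $m$. Hence it has length $1/(D_{m-1}D_m)$, and its mediant has denominator $D_{m-1}+D_m$.

We use two classical facts that hold for almost every $\theta$; see \cite[Chapter 3]{EW}. First, $\frac1m\log D_m$ tends to $\Lambda=\pi^2/(12\log2)>1$ (L\'evy's theorem). Second, each finite string of positive integers occurs in $a_1,a_2,\ldots$ with a positive limiting frequency that does not depend on $\theta$ (ergodicity of the Gauss map). Apply the second fact to the string
\[2,1,1,1,1,1,1,2,1,1,1,1,1.\]
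Its two $2$'s occupy positions of opposite parity, so every occurrence after $a_1$ produces a copy of $\lf\lf\rt\lf\rt\lf\rt$.

Fix $\zeta\in(0,\frac12)$, and let $m=\lfloor(1-\zeta)\Lambda^{-1}\log n\rfloor$. For large $n$, there is a set of $\theta$ of measure at least $\frac12$ on which $D_{m-1}\geq n^{1-2\zeta}$, $2D_m\leq n$, and $w_m(\theta)$ contains at least $3c\log n$ disjoint copies of the block. Here $c>0$ is absolute. The corresponding words have $\tau\leq m\leq\log n$, so by \eqref{eq:discount} they have all three required properties. Their intervals have length at most $n^{-2+4\zeta}$, so there are at least $\frac12n^{2-4\zeta}$ of them. Since $\zeta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c$ from Lemma~\ref{lem:typical}. Choose $M=\max\{1,64/c^2\}$, take $\delta$ from Proposition~\ref{prop:potential}, and put $\sigma=\min\{\frac14,c\delta/48\}$. Then $\eta\leq c\delta\sigma/4$.

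Suppose every full binary tree with $2n$ leaves embeds in $H$. Each word in Lemma~\ref{lem:typical} has $\kappa(F_{x_w},H)>n$ by Lemma~\ref{lem:kappa}(c), and it has weight $W_w\geq(1-\eta)^{\log n}\geq n^{-2\eta}$. Proposition~\ref{prop:potential} now gives
\[4\|H\|\geq n^{2-o(1)}\cdot n^{-2\eta}\cdot n^{c\delta\sigma}\geq n^{2+c\delta\sigma/2-o(1)}.\]
Since $u$ is nondecreasing, the bound on $u$ holds with $\varepsilon=c\delta\sigma/5$. The bound on $N_{d\ary}^{\non}(k)$ follows from Proposition~\ref{prop:reduction}.
\end{proof}

\section{$[d]$-trees}

\subsection{Contiguous containment}

In this subsection, implicit constants may depend on $d$. Put $\lambda=d^{1/d}$, and let $\ell_2(k)=1$ and $\ell_d(k)=\log(k+2)$ for $d\geq3$.

\begin{theorem}\label{thm:contiguous}
For fixed $d\geq2$, we have $N_{[d]}^{\con}(k)=O(\lambda^k\ell_d(k))$.
\end{theorem}

We regard a finite prefix-closed set of words over $[d]$ as a $[d]$-tree, in which the children of $x$ are its one-letter extensions in increasing order. A vertex with $a$ siblings on its left and $b$ on its right can be placed in any of the positions $a+1,\ldots,d-b$. Placing a path therefore amounts to finding a word in a product of intervals.

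Accordingly, a \emph{box} is a product $J_1\times\cdots\times J_h\subseteq[d]^h$ of nonempty intervals of integers, where $h\geq0$. Its \emph{cost} is $\sum_i(d+1-|J_i|)$. Let $b_d(K)$ be the minimum size of a prefix-closed set of words that meets every box of cost at most $K$.

When $d=2$, boxes are subcubes, and we will use the next lemma. Its proof is the linear-algebraic construction of Ellis, Ivan, and Leader \cite{EIL}, combined with the Plotkin bound as in Alon's note \cite{Alon}. We work over $\mathbb F_3$ because we need a density exponentially smaller than $2^{-t/2}$.

\begin{lemma}\label{lem:cube}
For $0\leq t\leq h$, some set of at most $9(t+1)3^{-t/3}2^h$ vertices of the $h$-dimensional cube meets every $t$-dimensional subcube.
\end{lemma}

\begin{proof}
Identify the vertices with subsets of $[h]$. Let $j=\lfloor2t/3\rfloor+1$, $g=\lceil\log_3(t+1)\rceil$, and $m=t-j-g$. Then $3^{-m}\leq9(t+1)3^{-t/3}$. If $m\leq0$, we take all vertices, so assume $m>0$.

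The probability that $r$ uniformly random vectors in $\mathbb F_3^{r+m}$ are linearly dependent is at most $3^{-m}$. For each $r$, we can therefore assign vectors in $\mathbb F_3^{r+m}$ to the elements of $[h]$ so that at most $3^{-m}\binom hr$ of the $r$-element sets are dependent. Take these dependent sets, for all $r$.

Consider a subcube $\{S\cup A:A\subseteq F\}$, where $|F|=t$ and $S\cap F=\emptyset$, and use the vectors assigned for $r=|S|+j$. If $S$ is dependent, then any $A$ of size $j$ will do. Otherwise, the quotient by the span of $S$ has dimension $j+m$. The linear relations among the images of the vectors of $F$ then form a subspace of $\mathbb F_3^F$ of dimension at least $g$. Each coordinate is nonzero on at most two thirds of this subspace, so some nonzero relation has support of size at most $\frac23t\cdot\frac{3^g}{3^g-1}\leq\frac23(t+1)$. This size is at most $j$. If $A\subseteq F$ is a $j$-element set containing the support, then $S\cup A$ is dependent.
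\end{proof}

\begin{proposition}\label{prop:boxes}
We have $b_d(K)=O(\lambda^K\ell_d(K))$.
\end{proposition}

\begin{proof}
Say that a box in $[d]^h$ has \emph{class} $(c,t,h)$ if its cost is $c$ and exactly $t$ of its intervals are not singletons. Then $h\leq c$ and $d(h-t)\leq c\leq dh$, so at most $t+1$ values of $h$ occur for given $c$ and $t$. Fix a nonempty class with $c\leq K$.

Let $\nu=d^{1/(d(d-1))}>1$. For $2\leq j\leq d$, concavity of the logarithm gives $j\geq d^{(j-1)/(d-1)}\geq\nu\lambda^{j-1}$. Hence every box in the class has at least $V=d^h\lambda^{-c}\nu^t$ points. Such a box has at most $d^t$ points, so
\[d^{h-t}\leq d^h/V=\lambda^c\nu^{-t}.\]
The class has at most $Zd^{h-t}$ boxes, where $Z=(d^2(K+2))^t$. Select each point of $[d]^h$ independently with probability $\min\{1,(\log Z)/V\}$, and then add one point from each box that was missed. A given box is missed with probability at most $1/Z$. By taking expectations, we find a set $X$ that meets every box in the class and satisfies
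\[|X|\leq(1+\log Z)\lambda^c\nu^{-t}.\]
When $d=2$, we have $c=2h-t$, and we instead take $X$ from Lemma~\ref{lem:cube}, so that
\[|X|\leq9(t+1)(8/9)^{t/6}\lambda^c.\]

The words in $X$ have at most $2d^{h-t}\leq2\lambda^c\nu^{-t}$ prefixes of length at most $h-t$, and they have at most $t|X|$ longer prefixes. In either case, the number of prefixes is $O((t+1)^2\theta^t\lambda^c\ell_d(K))$ for some $\theta<1$ that depends only on $d$. Summing over $h$, then over $t$, and then over $c\leq K$ finishes the proof.
\end{proof}

Next, we pass from paths to arbitrary trees by following a heavy path, a standard device that is also used in \cite{DKS,GL}. Let $R(k)$ be the minimum size of a prefix-closed set of words over $[d]$ in which every $[d]$-tree with at most $k$ vertices has a contiguous copy rooted at the empty word. Thus $R(1)=1$ and $N_{[d]}^{\con}(k)\leq R(k)$.

\begin{proposition}\label{prop:recursion}
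For $k\geq2$, we have
\[R(k)\leq\sum_{j=1}^{\lfloor k/2\rfloor}b_d(k-2j+1)\bigl(1+dR(j)\bigr).\]
\end{proposition}

\begin{proof}
Let $X_j$ and $U_j$ be sets attaining $b_d(k-2j+1)$ and $R(j)$, respectively. The set
\[U=\bigcup_{j=1}^{\lfloor k/2\rfloor}\Bigl(X_j\cup\{xay:x\in X_j,\ a\in[d],\ y\in U_j\}\Bigr)\]
is prefix-closed, and its size is at most the stated sum. We show that it contains every $[d]$-tree $T$ with $|T|\leq k$.

Walk from the root of $T$ to a leaf, always moving to a child with a largest subtree. Let $j$ be the largest size of a subtree hanging off this path, or let $j=1$ if there is none. Then $j\leq k/2$. Let $v_0,\ldots,v_h$ be the vertices of the path whose subtrees have at least $j$ vertices. Every component of $T-\{v_0,\ldots,v_h\}$ has at most $j$ vertices.

For $1\leq i\leq h$, suppose $v_i$ has $a_i$ siblings on its left and $b_i$ on its right, and put $J_i=\{a_i+1,\ldots,d-b_i\}$. The cost of $J_1\times\cdots\times J_h$ is the total number of children of $v_0,\ldots,v_{h-1}$. This count omits the root and the at least $j-1$ proper descendants of $v_h$. If $j\geq2$, it also omits the $j-1$ nonroot vertices of a hanging subtree of size $j$. That subtree is not below $v_h$, because its sibling on the path also has at least $j$ vertices in its subtree. Hence the cost is at most $k-2j+1$, and the box contains a word $x_1\cdots x_h\in X_j$.

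Map $v_i$ to $x_1\cdots x_i$. Since $x_i\in J_i$, there is room on both sides of this word for the siblings of $v_i$. Map the children of $v_h$, in order, to children of $x_1\cdots x_h$. The root of each component of $T-\{v_0,\ldots,v_h\}$ now lies at the root of its own copy of $U_j$, and we embed the component there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contiguous}]
Let $S(k)=\sum_{j=1}^k\lambda^{-2j}R(j)$. By Propositions~\ref{prop:boxes} and~\ref{prop:recursion}, there is a constant $A$ such that for all $k\geq2$,
\[R(k)\leq A\lambda^k\ell_d(k)S(k-1).\]
It follows that $S(k)\leq(1+A\lambda^{-k}\ell_d(k))S(k-1)$. Since $\sum_k\lambda^{-k}\ell_d(k)$ converges, $S$ is bounded. The displayed inequality now gives the theorem.
\end{proof}

Together with the bound $N_{[d]}^{\con}(k)\geq d^{(k-2)/d}$ for $k\geq2$ from \cite[Theorem 3.1]{DKS}, this proves (III).

\begin{corollary}
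For every $d\geq2$, we have $\lim_{k\to\infty}N_{[d]}^{\con}(k)^{1/k}=d^{1/d}$.
\end{corollary}

\subsection{Noncontiguous containment}

Estimate (IV) is immediate from Theorem~\ref{thm:main} and Proposition~\ref{prop:reduction}.

\begin{corollary}
For all $d\geq2$ and all sufficiently large $k$, we have $N_{[d]}^{\non}(k)\geq k^{2+\varepsilon}$.
\end{corollary}

The lower bounds of order $k\log k$ in \cite{DKS} come from a theorem of Albert, Engen, Pantone, and Vatter \cite{AEPV} about permutations. Because Proposition~\ref{prop:reduction} places no restriction on degrees, we can send information in the other direction.

\begin{corollary}\label{cor:perm}
For sufficiently large $k$, every $231$-avoiding permutation that contains all $231$-avoiding permutations of length $k$ has length at least $k^{2+\varepsilon}$.
\end{corollary}

\begin{proof}
We use a standard bijection from $231$-avoiding permutations of length $m$ to rooted plane trees with $m+1$ vertices. Declare one entry to be an ancestor of another if it is both earlier and larger, order siblings by position, and add a root. Deleting an entry corresponds to contracting the edge above it. Thus the tree of a permutation as in the statement contracts to every plane tree with at most $k+1$ vertices. By Proposition~\ref{prop:reduction}, it has at least $u(\lceil k/2\rceil)$ leaves, and Theorem~\ref{thm:main} applies.
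\end{proof}

It was observed in \cite{AEPV} that for $k=5$, requiring the large permutation to avoid $231$ raises its minimum length from $11$ to $12$. Without this requirement, length $k^2/4+O(k)$ suffices \cite{BCDE}, and Gordon \cite{Gordon} has recently reduced this to almost linear length. (Both papers work with the symmetric pattern $213$.) Corollary~\ref{cor:perm} shows that the requirement costs a polynomial factor.

\section{Conclusions}

The two contiguous problems are now settled up to a logarithmic factor. In the noncontiguous setting, $u(n)$ lies between $n^{2+\varepsilon}$ and $O(n^{2.331})$. We made no attempt to optimize the weights in Proposition~\ref{prop:potential}, and a more careful choice should give a larger exponent.

\begin{question}
What is the value of $\limsup_{n\to\infty}\log u(n)/\log n$?
\end{question}

The factor $\log k$ in (III) comes only from the random choice in Proposition~\ref{prop:boxes}. A suitable analogue of Lemma~\ref{lem:cube} for boxes would remove it.

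\begin{question}
Is $N_{[d]}^{\con}(k)=\Theta(d^{k/d})$ for every fixed $d\geq3$?
\end{question}

Finally, Theorem~\ref{thm:identity} says that the trees $F_x$ with $0<x<1$ that embed in $H$ are equinumerous with the internal vertices of $H$. It would be interesting to know whether other pattern posets contain families with a similar property.

\begin{thebibliography}{99}

\bibitem{AEPV} M. Albert, M. Engen, J. Pantone, and V. Vatter, Universal layered permutations. \emph{Electron. J. Combin.} \textbf{25}(3) (2018), P3.23.

\bibitem{Alon} N. Alon, Erasure codes and Tur\'an hypercube problems. arXiv:2403.16319.

\bibitem{BCDE} M. J. Bannister, Z. Cheng, W. E. Devanny, and D. Eppstein, Superpatterns and universal point sets. \emph{J. Graph Algorithms Appl.} \textbf{18} (2014), 177--209.

\bibitem{BLRS} J. Berstel, A. Lauve, C. Reutenauer, and F. Saliola, \emph{Combinatorics on Words: Christoffel Words and Repetitions in Words}. American Mathematical Society, 2009.

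\bibitem{DKS} C. Defant, N. Kravitz, and A. Sah, Supertrees. \emph{Electron. J. Combin.} \textbf{27}(2) (2020). arXiv:1908.03197.

\bibitem{EW} M. Einsiedler and T. Ward, \emph{Ergodic Theory with a View towards Number Theory}. Springer, 2011.

\bibitem{EIL} D. Ellis, M.-R. Ivan, and I. Leader, Tur\'an densities for daisies and hypercubes. \emph{Bull. Lond. Math. Soc.} \textbf{56} (2024).

\bibitem{GKLPS} P. Gawrychowski, F. Kuhn, J. \L opusza\'nski, K. Panagiotou, and P. Su, Labeling schemes for nearest common ancestors through minor-universal trees. \emph{Proceedings of SODA 2018}.

\bibitem{GL} P. Gawrychowski and J. \L opusza\'nski, Better labeling schemes for nearest common ancestors through minor-universal trees. arXiv:1707.06011.

\bibitem{Gordon} T. Gordon, Almost linear universal point sets for planar graphs. arXiv:2609.10916.

\bibitem{GKP} R. L. Graham, D. E. Knuth, and O. Patashnik, \emph{Concrete Mathematics}, second edition. Addison-Wesley, 1994.

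\bibitem{HWY} P. Hrube\v s, A. Wigderson, and A. Yehudayoff, Relationless completeness and separations. \emph{Proceedings of CCC 2010}.

\end{thebibliography}

\end{document}
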